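# An exact principle of local reflexivity for polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carando and Galicer proved that the Aron–Berner extension of a polynomial, and its iterated extension to an ultrapower, preserve the norm of every maximal Banach ideal. We prove that over the complex field these extensions factor locally and *exactly* through the original polynomial, with operators of norm at most 1+ε. Consequently their isometry theorem holds for all maximal ideal gauges, scalar or vector-valued, with no triangle inequality or continuity assumption. We also show that a holomorphic map of bounded type from the open unit ball into $\mathbb C^N$ has exactly the same range as its Aron–Berner extension. The main tool for polynomials is a Łojasiewicz inequality valid on every complex Banach space. These results fail over the reals.

## 1. Introduction

### Notation

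Banach spaces are complex unless stated otherwise. Polynomials are continuous and need not be homogeneous. We write $B_E$ for the open unit ball of $E$. We regard $E$ as a subspace of $E''$ and of each ultrapower $E_{\mathcal U}$.

Let $P$ be a scalar $n$-homogeneous polynomial on $E$, with symmetric $n$-linear form $A$. Put
$$\widehat A(z_1,\dots,z_n)=\lim_{x_1\to z_1}\cdots\lim_{x_n\to z_n}A(x_1,\dots,x_n),$$
where $x_j\in E$ tends weak-star to $z_j\in E''$. The *Aron–Berner extension* [1] is $\widehat P(z)=\widehat A(z,\dots,z)$. It is defined for general scalar polynomials by linearity. For $P:E\to F$, the extension $\widehat P:E''\to F''$ is given by $\langle\widehat P(z),y'\rangle=\widehat{y'\circ P}(z)$. For operators $S,T$, the definition gives
$$\widehat{S\circ P\circ T}=S''\circ\widehat P\circ T''.\tag{1}$$

Let $q:E_{\mathcal U}\to E''$ be the contraction $q((x_i)_{\mathcal U})=w^*\text{-}\lim_{\mathcal U}x_i$. There are two extensions to the ultrapower.

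- The *iterated extension* is $\overline P=\widehat P\circ q$. In the scalar homogeneous case, $\overline P((x_i)_{\mathcal U})=\lim_{i_1,\mathcal U}\cdots\lim_{i_n,\mathcal U}A(x_{i_1},\dots,x_{i_n})$.
- The *uniterated extension* $P_{\mathcal U}:E_{\mathcal U}\to F_{\mathcal U}$ is $P_{\mathcal U}((x_i)_{\mathcal U})=(P(x_i))_{\mathcal U}$.

If $F$ is finite-dimensional, then $F''=F_{\mathcal U}=F$.

### Previous results

Davie and Gamelin [4] showed that each $z\in E''$ admits a net with $\|x_\lambda\|\le\|z\|$ and $P(x_\lambda)\to\widehat P(z)$ for all scalar polynomials $P$. Hence $\|\widehat P\|=\|P\|$. It also follows that the extension of a bounded holomorphic map $f:B_E\to\mathbb C^N$ takes its values in the *closure* of $f(B_E)$.

Lindström and Ryan [9] and Dineen and Timoney [5] proved that the ultrapower extensions preserve the uniform norm. Floret and Hunfeld [7] proved that the uniterated extension preserves the norm of maximal normed ideals, scalar or vector-valued. Carando and Galicer [3, Theorem 3.3 and Corollary 3.4] proved
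$$\|\overline P\|_{\mathcal Q}=\|\widehat P\|_{\mathcal Q}=\|P\|_{\mathcal Q}\tag{2}$$
for every maximal Banach ideal $\mathcal Q$ of scalar homogeneous polynomials, and deduced the same for minimal ideals.

These results rest on approximation. Exact identities with control of norms are known for *linear* conditions, by the principle of local reflexivity and its refinements [2, 11]. For polynomials $P:E\to\mathbb C^N$, Zagorodnyuk's Nullstellensatz [14] and the multiplicativity of the extension give $\widehat P(E'')=P(E)$, but with no control of norms.

### New results

To my knowledge, the following four theorems are new.

**Theorem A (exact local reflexivity).** *Let $P:E\to\mathbb C^N$ be a polynomial and let $0<\varepsilon<1$.*

*(a) For every finite-dimensional $M\subset E''$ there is a linear map $T:M\to E$, equal to the identity on $M\cap E$, such that for all $z\in M$*
$$(1-\varepsilon)\|z\|\le\|Tz\|\le(1+\varepsilon)\|z\|\qquad\text{and}\qquad P(Tz)=\widehat P(z).$$

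*(b) The same holds with $E_{\mathcal U}$ and $P_{\mathcal U}$ in place of $E''$ and $\widehat P$.*

*(c) For every finite-dimensional $M\subset E_{\mathcal U}$ there is a linear map $T:M\to E$, equal to the identity on $M\cap E$, with $\|T\|\le1+\varepsilon$ and $P\circ T=\overline P|_M$.*

Over $\mathbb C$, part (c) gives the theorem of Carando and Galicer in one line:
$$\|\overline P|_M\|_{\mathcal Q}=\|P\circ T\|_{\mathcal Q}\le(1+\varepsilon)^n\|P\|_{\mathcal Q}.$$
This deduction uses only the ideal inequality, so it applies much more widely.

For a polynomial $P:E\to F$ and finite-dimensional normed spaces $M,G$, define the set of *sections*
$$\Sigma_{M,G}(P)=\{S\circ P\circ T:\ T\in\mathcal L(M,E),\ S\in\mathcal L(F,G),\ \|T\|<1,\ \|S\|<1\}.$$
An *ideal gauge* of degree $n$ assigns a value $\alpha(P)\in[0,\infty]$ to every $n$-homogeneous polynomial between Banach spaces, so that
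$$\alpha(S\circ P\circ T)\le\|S\|\,\alpha(P)\,\|T\|^n\quad\text{whenever }\alpha(P)<\infty.$$
It is *maximal* if $\alpha(P)$ is the supremum of $\alpha$ over all sections of $P$. For a scalar-valued gauge we allow only $F=G=\mathbb C$.

The norm or quasi-norm of any ideal, extended by $\infty$ outside the ideal, is a gauge. Maximality then has its usual meaning.

**Theorem B.** *Let $P:E\to F$ be a polynomial and $\mathcal U$ any ultrafilter.*

*(a) For all finite-dimensional $M,G$,*
$$\Sigma_{M,G}(P)=\Sigma_{M,G}(\widehat P)=\Sigma_{M,G}(\overline P)=\Sigma_{M,G}(P_{\mathcal U}).$$

*(b) If $P$ is $n$-homogeneous, then $\alpha(P)=\alpha(\widehat P)=\alpha(\overline P)=\alpha(P_{\mathcal U})$ for every maximal ideal gauge $\alpha$ of degree $n$. In particular, this holds for every maximal quasi-Banach ideal, scalar or vector-valued.*

The methods of [3, 4, 7] show that the sets in (a) have the same closure. The new point is that the sets themselves are equal. This difference matters: over $\mathbb R$ the closures still agree, yet (b) fails for a maximal quasi-Banach ideal (Example 2).

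Next, let $f=\sum_nP_n:B_E\to\mathbb C^N$ be holomorphic *of bounded type*, that is, bounded on $sB_E$ for each $s<1$. Its Aron–Berner extension is $\widehat f=\sum_n\widehat P_n$, defined on $B_{E''}$.

**Theorem C (exact Davie–Gamelin theorem).** *For every such $f$ and every $0<r\le1$,*
$$\widehat f(rB_{E''})=f(rB_E).$$

Thus finitely many bounded holomorphic functions with no common zero in $B_E$ acquire no common zero in $B_{E''}$.

Theorems A and B rest on the following result, which says that bounded approximate solutions of polynomial equations are close to exact solutions.

**Theorem D (Łojasiewicz inequality).** *Let $X$ be a Banach space and $P:X\to\mathbb C^N$ a polynomial. There is a finite-dimensional subspace $H\subset X$ with the following property. If $B\subset X$ is bounded and $a$ lies in the closure of $P(B)$, then there are $C,\theta>0$ such that every $x\in B$ admits $h\in H$ with*
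$$P(x+h)=a,\qquad\|h\|\le C\,|P(x)-a|^\theta.$$

## 2. Proof of Theorem D

We use three published results.

**(F1)** (Erman–Sam–Snowden [6, Theorem 1.2].) Let $\mathcal R=\bigoplus_{n\ge0}\mathcal R_n$ be a commutative graded algebra with $\mathcal R_0=\mathbb C$. Suppose that for each nonzero homogeneous $p$ of positive degree there is a homogeneous derivation $\partial$ of negative degree with $\partial p\ne0$. Then $\mathcal R$ is a polynomial ring on a set of algebraically independent homogeneous elements of positive degree.

**(F2)** ([13, §15.1].) A proper holomorphic map $\mathbb C^m\to\mathbb C^m$ is open and surjective. Its critical values form a proper analytic subset, and over their complement the map is a finite covering.

**(F3)** (Łojasiewicz [10].) If $\Psi:\mathbb C^m\to\mathbb C^N$ is a polynomial, $V=\Psi^{-1}(a)\neq\emptyset$, and $K$ is compact, then there are $C,\theta>0$ with $\operatorname{dist}(u,V)\le C|\Psi(u)-a|^\theta$ for all $u\in K$.

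The idea of expressing given polynomials through others that behave like independent variables comes from the proofs of Stillman's conjecture by Ananyan–Hochster and Erman–Sam–Snowden (see [6]).

We may assume that $P$ is not constant.

**Step 1: free generators.** Let $\mathcal R$ be the graded algebra of scalar polynomials on $X$. The directional derivatives $\partial_v$ are derivations of degree $-1$. If $p$ is $n$-homogeneous with $n\ge1$ and $p(v)\ne0$, then $(\partial_vp)(v)=np(v)\ne0$. So (F1) applies.

The components of $P$ involve only finitely many of the free generators, say $Q_1,\dots,Q_m$, of degrees $d_1,\dots,d_m$. Thus
$$P=\Psi\circ Q,\qquad Q=(Q_1,\dots,Q_m),$$
for a polynomial $\Psi:\mathbb C^m\to\mathbb C^N$. Since the $Q_j$ are distinct variables of a polynomial ring,
$$(0)\subsetneq(Q_1)\subsetneq\dots\subsetneq(Q_1,\dots,Q_m)\tag{3}$$
is a chain of prime ideals of $\mathcal R$.

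**Step 2: there is an $m$-dimensional subspace $H\subset X$ on which $Q$ vanishes only at $0$.**

A finite-dimensional subspace on which $Q$ vanishes only at $0$ has dimension at most $m$, because $m$ forms in more than $m$ variables have a nontrivial common zero. Choose such a subspace $H$ of largest dimension $k$. We must show $k\ge m$.

Write $X=Y\oplus H$ with $Y$ closed. Then $\mathcal R=\mathcal S[t_1,\dots,t_k]$, where the $t_i$ are coordinates on $H$ and $\mathcal S$ is the integral domain of polynomials depending only on the $Y$-component.

Let $y\in Y\setminus\{0\}$. By maximality, $Q$ has a nonzero zero $sy+h$ in $\mathbb Cy\oplus H$, and necessarily $s\neq0$. By homogeneity $Q(y+h/s)=0$. Also $Q(0)=0$. So $Q$ has a zero in every coset of $H$.

It follows that an element of $\mathcal S\cap(Q_1,\dots,Q_m)$ vanishes identically. Hence no prime in (3) meets $\mathcal S\setminus\{0\}$. Localizing at $\mathcal S\setminus\{0\}$ turns (3) into a strict chain of primes of length $m$ in $\operatorname{Frac}(\mathcal S)[t_1,\dots,t_k]$. This ring has Krull dimension $k$, so $m\le k$.

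**Step 3: a uniform estimate for $Q$.** Let $B$ be bounded, let $R>\sup_B|Q|$, and put $D=d_1\cdots d_m$. We claim that there is $C_1$ such that, for all $x\in B$ and $|w|\le R$, some $h\in H$ satisfies
$$Q(x+h)=w,\qquad\|h\|\le C_1|w-Q(x)|^{1/D}.\tag{4}$$

By Step 2 and compactness of the unit sphere of $H$, there is $c>0$ such that each $h\in H$ satisfies $|Q_j(h)|\ge c\|h\|^{d_j}$ for at least one $j$. Uniformly for $x\in B$,
$$|Q_j(x+h)-Q_j(h)|\le C_0(1+\|h\|)^{d_j-1}.$$
Therefore each map $Q^x:H\to\mathbb C^m$, $Q^x(h)=Q(x+h)$, is proper. Moreover, there is $L$, independent of $x\in B$, such that $|Q^x(h)|\le R+1$ implies $\|h\|\le L$.

Fix $x\in B$ and apply (F2) to $Q^x$. The leading forms $Q_j|_H$ have no nontrivial common zero. By Bézout's theorem, a regular value $w$ therefore has exactly $D$ preimages $h_1(w),\dots,h_D(w)$. For $\ell\in H'$ with $\|\ell\|\le1$, set
$$\nu_\ell(w)=\prod_{i=1}^D\ell(h_i(w)).$$
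This function is holomorphic on the set of regular values and bounded on its bounded subsets. By Riemann's extension theorem it extends to an entire function, and $|\nu_\ell(w)|\le L^D$ for $|w|\le R+1$.

Since $Q^x$ is open, regular values tending to $Q(x)=Q^x(0)$ have a preimage tending to $0$. Hence $\nu_\ell(Q(x))=0$. Cauchy's estimate bounds the derivative of $\nu_\ell$ by $L^D$ on the ball of radius $R$. So
$$|\nu_\ell(w)|\le L^D|w-Q(x)|\qquad(|w|\le R).$$

The function $(h_1,\dots,h_D)\mapsto\max_{\|\ell\|\le1}\prod_i|\ell(h_i)|$ is continuous and positive on the product of $D$ unit spheres of $H$. Let $c_1>0$ be its minimum there. For regular $w$ with $|w|\le R$ we obtain
$$c_1\min_i\|h_i(w)\|^D\le c_1\prod_i\|h_i(w)\|\le L^D|w-Q(x)|.$$
This is (4) for regular values, with $C_1=Lc_1^{-1/D}$. The general case follows because regular values are dense and closed balls of $H$ are compact.

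**Step 4: conclusion.** Let $K$ be the closure of $Q(B)$, a compact set. Since $a$ lies in the closure of $\Psi(Q(B))$, the set $V=\Psi^{-1}(a)$ meets $K$.

For $x\in B$, let $w$ be a point of $V$ nearest to $Q(x)$. Then $|w|\le3\max_{u\in K}|u|$. By (F3),
$$|w-Q(x)|\le C_2|P(x)-a|^{\theta_0},$$
with $C_2,\theta_0>0$ independent of $x$. Apply (4) with $R=1+3\max_{u\in K}|u|$. We get $h\in H$ with
$$P(x+h)=\Psi(w)=a,\qquad \|h\|\le C_1C_2^{1/D}|P(x)-a|^{\theta_0/D}.\qquad\blacksquare$$

After a translation, Theorem D gives the form that we shall use.

**Corollary 1 (correction).** *Let $\Phi$ be a polynomial from a Banach space into a finite-dimensional space, and let $X_1$ be a closed affine subspace of its domain. If $(x_\lambda)$ is a bounded net in $X_1$ and $\Phi(x_\lambda)\to a$, then there are $x'_\lambda\in X_1$ with $\Phi(x'_\lambda)=a$ and $\|x'_\lambda-x_\lambda\|\to0$. The same holds for limits along an ultrafilter.*

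## 3. Proof of Theorem A

We use the classical principle of local reflexivity in the following form. Given finite-dimensional $M\subset E''$ and $Y\subset E'$, and $\delta>0$, there is $T:M\to E$ such that $\|T\|\le1+\delta$, $T$ is the identity on $M\cap E$, and $\varphi(Tz)=z(\varphi)$ for all $z\in M$, $\varphi\in Y$.

The next lemma is due to Davie and Gamelin [4, Theorem 1]. We include its short proof.

**Lemma 2.** *Let $\mathcal C$ be a bounded convex subset of a Banach space $X$, and let $z\in X''$ lie in its weak-star closure. There is a net $(x_\lambda)$ in $\mathcal C$ with $p(x_\lambda)\to\widehat p(z)$ for every scalar polynomial $p$.*

*Proof.* Choose a family $(x_i)$ in $\mathcal C$ converging weak-star to $z$ along an ultrafilter. For an $n$-homogeneous $p$, expand
$$p\big((x_{i_1}+\dots+x_{i_m})/m\big)$$
into $m^n$ multilinear terms, and take $\lim_{i_1}\cdots\lim_{i_m}$.

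By symmetry, each term involving $n$ different summands has limit $m^{-n}\widehat p(z)$. The other terms form a proportion $O(1/m)$ of all terms, and each is $O(m^{-n})$. So the iterated limit is $\widehat p(z)+O(1/m)$.

Hence, for any polynomials $p_1,\dots,p_k$, the vector $(\widehat p_j(z))_j$ lies in the closure of $\{(p_j(x))_j:x\in\mathcal C\}$. This gives the net. $\blacksquare$

We also need the standard *lifting* of an operator $T:M\to E_{\mathcal U}$ with $\dim M<\infty$. Choose representatives of the images of a basis and extend linearly. This gives a bounded family $T_i:M\to E$ with $Tz=(T_iz)_{\mathcal U}$. By equicontinuity, $\|T_iz\|\to\|Tz\|$ along $\mathcal U$, uniformly on the unit sphere of $M$.

Throughout the proof of Theorem A, put
$$X=\mathcal L(M,E),\qquad X_1=\{T\in X:\ Tx=x\text{ for all }x\in M\cap E\},\qquad\Phi(T)=P\circ T.$$
Then $\Phi$ is a polynomial on $X$. Its values lie in the finite-dimensional space of polynomials $M\to\mathbb C^N$ of degree at most $\deg P$. In that space pointwise convergence is the same as norm convergence.

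**(a)** Choose finitely many norm-one functionals $\varphi_j\in E'$ with $\max_j|z(\varphi_j)|\ge(1-\varepsilon)\|z\|$ for all $z\in M$. Add them to the components of $P$. The lower bound for $\|Tz\|$ will then follow from $P\circ T=\widehat P|_M$.

Let $\mathcal C=\{T\in X_1:\|T\|\le1+\varepsilon/2\}$. Local reflexivity gives a net in $\mathcal C$ converging pointwise weak-star to the inclusion $M\subset E''$. Let $\zeta\in X''$ be a weak-star cluster point of this net.

For $z\in M$, the evaluation operator $e_z:X\to E$, $e_z(T)=Tz$, satisfies $e_z''\zeta=z$. By (1),
$$\widehat{P\circ e_z}(\zeta)=\widehat P(z).$$
Lemma 2 now gives a net $(T_\lambda)$ in $\mathcal C$ with $P(T_\lambda z)\to\widehat P(z)$ for every $z\in M$. In other words, $\Phi(T_\lambda)\to\widehat P|_M$.

By Corollary 1, some $T\in X_1$ within $\varepsilon/2$ of $\mathcal C$ satisfies $\Phi(T)=\widehat P|_M$. This $T$ has all the required properties.

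**(b)** Lift the inclusion $M\subset E_{\mathcal U}$ to a family $(T_i)$. Use a basis that extends a basis of $M\cap E$, with constant representatives for the vectors of $E$. Then $T_i\in X_1$. Along $\mathcal U$, we have $\Phi(T_i)\to P_{\mathcal U}|_M$, and $\|T_iz\|\to1$ uniformly on the unit sphere of $M$.

Corollary 1 gives $T'_i\in X_1$ with $\Phi(T_i')=P_{\mathcal U}|_M$ and $\|T_i'-T_i\|\to0$. For all $i$ in some member of $\mathcal U$, the operator $T'_i$ has the required bounds.

**(c)** Apply (a) to $q(M)\subset E''$, and compose the resulting operator with $q|_M$. This works because $\|q\|\le1$, $q$ fixes $E$, and $\overline P=\widehat P\circ q$. $\blacksquare$

## 4. Proof of Theorem B

Part (b) follows at once from (a) and the definition of maximality. To prove (a), fix $M,G$ and omit them from the notation.

Let $T:M\to E$ and $S:F\to G$ be operators. Regarding $T$ as a map into $E_{\mathcal U}$, we have
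$$S\circ P\circ T=S''\circ\overline P\circ T=S_{\mathcal U}\circ P_{\mathcal U}\circ T.$$
Together with $\overline P=\widehat P\circ q$, this gives
$$\Sigma(P)\subset\Sigma(\overline P)\subset\Sigma(\widehat P),\qquad\Sigma(P)\subset\Sigma(P_{\mathcal U}).$$
Two inclusions remain.

**The inclusion $\Sigma(\widehat P)\subset\Sigma(P)$.** Let $T:M\to E''$ and $S:F''\to G$ have norm less than $1$. The span $Y$ of $\widehat P(T(M))$ is a finite-dimensional subspace of $F''$.

Local reflexivity for $F'$ gives $V:S'(G')\to F'$ with $\|VS'\|<1$ and
$$\langle y,VS'g'\rangle=\langle Sy,g'\rangle\qquad(y\in Y,\ g'\in G').\tag{5}$$
Since $G$ is finite-dimensional, $VS'$ is the adjoint of an operator $S_0:F\to G$. Then $\|S_0\|<1$, and $S_0''=S$ on $Y$ by (5).

Apply Theorem A(a) to the polynomial $S_0\circ P$ and the subspace $T(M)$. We get $T_0:T(M)\to E$ with $\|T_0T\|<1$ and
$$S_0\circ P\circ T_0T=S_0''\circ\widehat P\circ T=S\circ\widehat P\circ T.$$

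**The inclusion $\Sigma(P_{\mathcal U})\subset\Sigma(P)$.** We use the local duality of ultrapowers, due to Kürsten and Stern [8, Theorem 7.3]. It states that, for finite-dimensional $W\subset(F_{\mathcal U})'$ and $Y\subset F_{\mathcal U}$ and for $\delta>0$, there is $V:W\to(F')_{\mathcal U}$ with $\|V\|\le1+\delta$ and $\langle y,Vw\rangle=\langle y,w\rangle$ for all $y\in Y$, $w\in W$.

Let $T:M\to E_{\mathcal U}$ and $S:F_{\mathcal U}\to G$ have norm less than $1$. Let $Y$ be the span of $P_{\mathcal U}(T(M))$. Local duality gives $V:S'(G')\to(F')_{\mathcal U}$ satisfying (5), with $\|VS'\|<1$.

Lift $T$ to operators $T_i:M\to E$. Lift $VS'$ to operators $G'\to F'$, which are the adjoints of operators $S_i:F\to G$. Then $\lim_{\mathcal U}\|T_i\|<1$ and $\lim_{\mathcal U}\|S_i\|<1$. For $z\in M$ and $g'\in G'$,
$$\lim_{\mathcal U}\langle S_iP(T_iz),g'\rangle=\langle P_{\mathcal U}(Tz),VS'g'\rangle=\langle SP_{\mathcal U}(Tz),g'\rangle.$$
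So $S_i\circ P\circ T_i\to S\circ P_{\mathcal U}\circ T$ along $\mathcal U$.

The map $(S_0,T_0)\mapsto S_0\circ P\circ T_0$ is a polynomial from $\mathcal L(F,G)\times\mathcal L(M,E)$ into a finite-dimensional space. Corollary 1 gives $S_0,T_0$ of norm less than $1$ with $S_0\circ P\circ T_0=S\circ P_{\mathcal U}\circ T$. $\blacksquare$

**Remark (real scalars).** In Sections 3 and 4, complex scalars enter only through Corollary 1. Omitting the corrections shows that over $\mathbb R$ the four sets of sections have the same closure. So Theorem B(b) holds over $\mathbb R$ for maximal gauges that are lower semicontinuous on each space of polynomials between finite-dimensional spaces. This covers all maximal $p$-Banach ideals, $0<p\le1$, and in particular the real case of (2).

**Remark (minimal ideals).** The result of [3] for minimal ideals also needs no triangle inequality, for an elementary reason. Let $P=R\circ T$, where $R$ is a scalar polynomial and $T:E\to E_0$ is approximable. Then $T''$ is an approximable operator from $E''$ into $E_0$, with the same norm. By (1), $\widehat P=R\circ T''$ and $\overline P=R\circ T''q$. Taking the infimum over factorizations shows that neither extension increases the minimal quasi-norm. Restriction to $E$ gives the reverse inequality.

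## 5. Proof of Theorem C

Theorem D is false for holomorphic maps (Example 3), so a different argument is needed. We continue the zero set analytically along a segment joining a point of $E''$ to a point of $E$. The use of a maximal transversal subspace is a classical device in the theory of Banach analytic sets [12].

Let $z\in E''$ with $\|z\|<r$. After subtracting a constant, assume $\widehat f(z)=0$. We must find a zero of $f$ in $rB_E$. By Goldstine's theorem and Lemma 2, there is a net with $\|x_\lambda\|\le\|z\|$ and $p(x_\lambda)\to\widehat p(z)$ for all scalar polynomials $p$.

**Step 1: a convergence property.** For every scalar polynomial $p$, every $u\in E$ and all $a,b\in\mathbb C$,
$$\widehat p(u+ax_\lambda+bz)\to\widehat p\big(u+(a+b)z\big).\tag{6}$$

To prove this, let $p$ be $n$-homogeneous with symmetric form $A$. An argument of $\widehat A$ that belongs to $E$ can be moved to any position, since it requires no limit. Hence, for $x\in E$,
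$$\widehat p(u+ax+bz)=\sum_{j+k+l=n}\frac{n!}{j!\,k!\,l!}\,a^kb^l\,\widehat A(u^j,x^k,z^l),$$
where exponents inside $\widehat A$ denote repeated arguments. By the order of the limits defining $\widehat A$, the Aron–Berner extension of the polynomial $x\mapsto\widehat A(u^j,x^k,z^l)$ has the value $\widehat A(u^j,z^{k+l})$ at $z$. Putting $x=x_\lambda$, passing to the limit and summing gives (6).

Both sides of (6) are polynomials of bounded degree in $(u,a,b)$. So the convergence is uniform when $(u,a,b)$ ranges over a bounded subset of a finite-dimensional space.

For $s<1$ we have $\sum_n\|\widehat P_n\|s^n=\sum_n\|P_n\|s^n<\infty$. Thus (6) also holds for $\widehat f$, uniformly on such subsets, provided all the arguments stay in a fixed ball $sB_{E''}$ with $s<1$.

**Step 2: a maximal transversal subspace.** Call a finite-dimensional subspace $H\subset E$ *transversal* if $0$ is an isolated zero of $h\mapsto\widehat f(z+h)$ on $H$. The zero subspace is transversal. A transversal subspace has dimension at most $N$, since $N$ holomorphic functions of more than $N$ variables have no isolated common zero. Fix a transversal $H$ of largest dimension.

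Choose $0<\rho<r-\|z\|$ so that $\widehat f(z+h)\ne0$ for all $h\in H$ with $0<\|h\|\le\rho$. By Step 1,
$$\widehat f\big(z+h+t(x_\lambda-z)\big)\to\widehat f(z+h)$$
uniformly for $h\in H$ with $\|h\|\le\rho$ and $t\in[0,1]$. So we can fix one member $x$ of the net for which
$$g(h,t):=\widehat f\big(z+h+t(x-z)\big)\ne0\qquad\text{whenever }\|h\|=\rho,\ t\in[0,1].\tag{7}$$
If $H=\{0\}$, this condition is vacuous.

**Step 3: $(0,0)$ is not an isolated zero of $g$ in $H\times\mathbb C$.** Suppose it is. Choose $\eta>0$ with $\|z\|+2\eta<1$ such that $g$ has no zero on the boundary of
$$W=\{(h,t):\|h\|+|t|\le\eta\}.$$
Put
$$g_\lambda(h,t)=\widehat f\big(z+h+t(x-x_\lambda)\big).$$
Step 1, with $u=h+tx$, $a=-t$ and $b=1$, shows that $g_\lambda\to g$ uniformly on $W$. So some $g_\lambda$ has no zero on $\partial W$. Its zeros in the interior of $W$ form a compact analytic set, which is therefore finite.

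Let $v=x-x_\lambda\in E$. If $v\in H$, then $g_\lambda(-tv,t)=\widehat f(z)=0$ for all small $t$, contradicting finiteness. So $v\notin H$. Finiteness then shows that $H\oplus\mathbb Cv$ is transversal. This contradicts the choice of $H$.

**Step 4: continuation to $t=1$.** By (7) and compactness, there is a connected open neighbourhood $\Omega\subset\mathbb C$ of $[0,1]$ such that $g$ is defined on $\{\|h\|\le\rho\}\times\Omega$ and has no zero on $\{\|h\|=\rho\}\times\Omega$. Let
$$Z=\{(h,t):\ \|h\|<\rho,\ t\in\Omega,\ g(h,t)=0\}.$$
The projection $\pi:Z\to\Omega$ is proper. By Remmert's proper mapping theorem, $\pi(Z)$ is an analytic subset of $\Omega$.

The only point of $Z$ with $t=0$ is $(0,0)$, and by Step 3 it is not isolated in $Z$. Hence $0$ is an accumulation point of $\pi(Z)$. Since $\Omega$ is a connected open subset of $\mathbb C$, it follows that $\pi(Z)=\Omega$.

Taking $t=1$ gives $h\in H$ with $f(x+h)=0$ and $\|x+h\|<\|z\|+\rho<r$. Thus $\widehat f(rB_{E''})\subset f(rB_E)$. The reverse inclusion is trivial. $\blacksquare$

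## 6. Sharpness

The first two examples use the following construction. Let $\mathcal K$ be a class of scalar $n$-homogeneous polynomials such that:

- $\mathcal K$ contains $t\mapsto t^n$;
- $\mathcal K$ is stable under scalar multiples and composition with operators;
- a polynomial belongs to $\mathcal K$ whenever all its finite-dimensional restrictions do.

Put $\alpha_{\mathcal K}(R)=\|R\|$ if $R\in\mathcal K$, and $\alpha_{\mathcal K}(R)=2\|R\|$ otherwise. This is a complete quasi-norm, being homogeneous and equivalent to the uniform norm. It satisfies the ideal inequality by the second property.

It is also maximal. To see this, restrict $R$ to a finite-dimensional subspace containing an almost norming vector and, if $R\notin\mathcal K$, a subspace witnessing that fact. So $\alpha_{\mathcal K}$ defines a maximal quasi-Banach ideal.

**Example 1 (Theorem B covers quasi-norms that limits do not control).** Let $\mathcal K$ consist of the complex cubic forms whose finite-dimensional restrictions are sums of two cubes of linear forms. On $\mathbb C^2$,
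$$x^2y=\lim_{\delta\to0}\frac{(x+\delta y)^3-x^3}{3\delta}$$
is a limit of members of $\mathcal K$. It is not in $\mathcal K$, because a sum of two cubes is either a cube or has three pairwise non-proportional linear factors. So $\alpha_{\mathcal K}$ is not lower semicontinuous, even in dimension two. Theorem B nevertheless applies to it.

**Example 2 (complex scalars are necessary).** On real $c_0$, put
$$p(x)=\sum_{k\ge1}2^{-k}(x_k-x_{k+1})^2,\qquad P(x)=p(x)\big(p(x)+x_1^2\big).$$
Both vanish only at $0$. They are norm limits of polynomials in finitely many coordinates, so their extensions to $\ell_\infty$ are given by the same formulas. With $\mathbf 1=(1,1,\dots)$,
$$\widehat P(\mathbf 1)=0,\qquad\widehat P(e_1)=\tfrac34,\qquad\widehat P(e_1+\mathbf 1)=\tfrac94.$$

Let $\mathcal K$ be the class of real quartic forms $R$ such that $R(x)=0$ implies $R(y+x)=R(y)$ for all $y$. It has the three properties above. We have $P\in\mathcal K$ and $\widehat P\notin\mathcal K$, so
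$$\alpha_{\mathcal K}(\widehat P)=2\,\alpha_{\mathcal K}(P).$$
Thus Theorem B fails over $\mathbb R$.

Theorem A fails too. The restriction of $\widehat P$ to $\operatorname{span}\{e_1,\mathbf 1\}$ is not in $\mathcal K$, so it is not of the form $P\circ T$ for any linear $T$.

Finally, the map $x\mapsto(p(x),x_1)$ omits the value $(0,1)$ on $c_0$. It tends to this value along the bounded sequence $e_1+\dots+e_k$, and its extension takes this value at $\mathbf 1$. So the real analogues of Theorems D and C fail, the latter after rescaling.

**Example 3 (Theorem D fails for holomorphic maps).** On complex $\ell_1$, let $f=(f_1,f_2)$, where
$$f_1(x)=\prod_{i}(1-2x_i),\qquad f_2(x)=\sum_j2^{-j}\prod_{i\ne j}(1-2x_i).$$
Both functions are entire and bounded in modulus by $e^{2\|x\|}$. We have $f(e_j/2)=(0,2^{-j})\to0$.

However, $f$ has no zero in $B_{\ell_1}$. If $\|x\|<1$ and $f_1(x)=0$, then $x_j=1/2$ for exactly one $j$, and so $f_2(x)=2^{-j}\prod_{i\ne j}(1-2x_i)\ne0$.

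For a free ultrafilter on $\mathbb N$, the uniterated extension of $f$ vanishes at $(e_j/2)_{\mathcal U}$. So Theorem C has no analogue for the uniterated extension, although it does hold for the iterated extension $\widehat f\circ q$.

**Example 4 (the other hypotheses of Theorem A).** One cannot take $\varepsilon=0$. The functional $\varphi(x)=\sum_k2^{-k}x_k$ on $c_0$ has $\widehat\varphi(\mathbf 1)=1$, but $|\varphi(x)|<1$ whenever $\|x\|\le1$. Nor can the target be an arbitrary Banach space, as the identity map of a nonreflexive space shows.
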